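\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\bA}{{\mathbb{A}}}
\newcommand{\bC}{{\mathbb{C}}}
\newcommand{\bF}{{\mathbb{F}}}
\newcommand{\bR}{{\mathbb{R}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\cM}{{\mathcal{M}}}
\newcommand{\cS}{{\mathcal{S}}}
\newcommand{\cV}{{\mathcal{V}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tp}{{\mathsf{t}}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\ol}{\overline}
\newcommand{\qand}{\quad\text{and}\quad}

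\begin{document}

\title[GMRES and the Self-Commutator]%
{Worst-Case GMRES and\\ the Inertia of the Self-Commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The residual of GMRES for the worst right-hand side is bounded by the ideal
GMRES approximation, and it is a longstanding problem to decide for which
nonnormal matrices $A$ this bound is attained.
We show that it is attained at every step if $A^*A-AA^*$ has at most one
positive eigenvalue or at most one negative eigenvalue.
For every other inertia, there is a matrix for which it fails at the second step.
The positive result covers all tridiagonal Toeplitz matrices, all $3\times3$
matrices, and the Arnoldi matrices of normal and hyponormal operators.
We also prove that the bound can fail at step $k$ for an $n\times n$ matrix
exactly when $n\ge4$ and $2\le k\le n-1$.
All results hold over both the real and the complex field.
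\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{S:intro}

The GMRES method for a linear system $Ax=b$ was introduced by Saad and Schultz
\cite{SS86} in 1986.
Let $\bF$ be $\bR$ or $\bC$, let $A$ belong to the algebra $\cM_n$ of $n\times n$
matrices over $\bF$, and let $\pi_k$ be the set of polynomials $p$ over $\bF$ of
degree at most $k$ with $p(0)=1$.
Starting from the initial guess $0$, the residual after $k$ steps has Euclidean
norm $\min_{p\in\pi_k}\|p(A)b\|$.
So the best bound for the relative residual which does not depend on $b$ is the
\emph{worst-case GMRES} value
\[
 \psi_k(A) = \max_{b\in\bF^n,\ \|b\|=1}\ \min_{p\in\pi_k} \|p(A)b\| .
\]

Greenbaum and Trefethen \cite{GT94} proposed to study the \emph{ideal GMRES} value
\[
 \varphi_k(A) = \min_{p\in\pi_k} \|p(A)\|
\]
instead. This is the value of a convex problem, and evidently
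$\psi_k(A)\le\varphi_k(A)\le1$.
We call $A$ \emph{tight} if $\psi_k(A)=\varphi_k(A)$ for all $k$, and we say that
$A$ has a \emph{gap at step $k$} if $\psi_k(A)<\varphi_k(A)$.
When there is a gap, no estimate for the norms $\|p(A)\|$ can give the true
worst-case behaviour of the method.

Greenbaum and Gurvits \cite{GG94} and Joubert \cite{Jou94} proved that normal
matrices are tight, and that no matrix has a gap at step $1$.
Faber, Joubert, Knill and Manteuffel \cite{FJKM96} found a $4\times4$ matrix with a
gap, and Toh \cite{Toh97} found $4\times4$ matrices for which $\psi_3/\varphi_3$
is arbitrarily small.
Faber, Liesen and Tich\'y \cite{FLT13} gave larger examples with gaps at the
steps $k\ge3$. We know of no earlier result which decides the case $k=2$.

Less is known in the positive direction.
Tich\'y, Liesen and Faber \cite{TLF07} describe the characterization of tightness
for nonnormal matrices as ``an important and largely open problem''.
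They consider a single $n\times n$ Jordan block and, under some assumptions, obtain
equality at the steps $k$ and $n-k$ when $k$ divides $n$.
For triangular Toeplitz matrices, it is shown in \cite{FJKM96} that $\varphi_k=1$
implies $\psi_k=1$.
There are also necessary and sufficient conditions for equality at a given step
\cite{TLF07,FLT13,FLT25}. These refer to a solution of the approximation problem,
for instance to the singular vectors of the optimal matrix $p(A)$, and so they
cannot be read off from $A$.

We give a condition which can.
Let $n_+(A)$ and $n_-(A)$ denote the numbers of positive and negative eigenvalues,
counted with multiplicity, of the self-commutator
\[ K_A = A^*A-AA^* .\]
Our main result, Theorem~\ref{T:main} together with Corollary~\ref{C:tight},
is that $A$ is tight whenever
\begin{equation}\label{E:inertia}
 \min\{ n_+(A),\, n_-(A) \} \le 1 .
\end{equation}
Nothing is assumed about the spectrum of $A$, or about the norm or the rank of $K_A$.
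Theorem~\ref{T:inertia} shows that every inertia which violates \eqref{E:inertia}
is the inertia of a matrix with a gap at step $2$.
Thus the tightness problem is solved completely in terms of the inertia of $K_A$.
It is also solved in terms of the size and the step: by Theorem~\ref{T:nk}, some
$n\times n$ matrix has a gap at step $k$ if and only if $n\ge4$ and $2\le k\le n-1$.
We do not claim a test which decides tightness for each individual matrix;
see Remark~\ref{R:scope}.

What we actually prove is that, under \eqref{E:inertia}, each linear functional on
the algebra $\bF[A]$ of polynomials in $A$ is a vector functional of the same norm.
This is the property $\bA_1(1)$ from the theory of dual algebras
\cite{HN82,BFP85}.
The passage from such a factorization to an exact distance formula goes back to
Sarason \cite{Sar67}, and we use it in the same way as Davidson and Hamilton
\cite[Section~3]{DH11}.
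Over $\bC$, the property is known for compressions of the unilateral shift to
coinvariant subspaces \cite{Sar67}, and more generally for multiplier algebras of
complete Nevanlinna-Pick kernels \cite{AP00,DH11}.
Those proofs depend on an inner-outer factorization in Hardy space or Fock space.
Our proof uses no functional model.

Section~\ref{S:detect} contains a criterion for $\bA_1(1)$: it is enough to find
one vector which is not orthogonal to the top singular subspace of any non-zero
element.
In Section~\ref{S:main}, we show that the top eigenvector of $K_A$ is such a vector
when $A$ is irreducible and $n_+(A)\le1$.
This is first proved for the symmetric matrices which intertwine $A$ with its
transpose, and is then transferred to $\bF[A]$ by means of the Borsuk-Ulam theorem.

Section~\ref{S:examples} gives applications. These include tridiagonal Toeplitz
matrices, a standard convection-diffusion model problem, and the Hessenberg matrices
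which the Arnoldi process produces from a normal or hyponormal operator.
Matrices with gaps are constructed in Section~\ref{S:gaps}, where the two
classification theorems are completed.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Detecting Vectors}\label{S:detect}

All vectors, subspaces and functionals are taken over $\bF$, and unitary means
orthogonal when $\bF=\bR$. The inner product is linear in the first variable.
For $x,y\in\bF^n$, we write $[xy^*]$ for the functional $T\mapsto\ip{Tx,y}$.
The \emph{top singular subspace} of $T\in\cM_n$ is
\[
 E(T) = \ker\big(\|T\|^2I-T^*T\big) = \{ x : \|Tx\|=\|T\|\,\|x\| \} .
\]
It is never $\{0\}$. If $\|T\|=1$, then $T$ maps $E(T)$ isometrically onto $E(T^*)$,
and the inverse map is the restriction of $T^*$.

\begin{defn}
A subspace $\cS$ of $\cM_n$ has \emph{property $\bA_1(1)$} if every linear
functional $f$ on $\cS$ is the restriction of some $[xy^*]$ with
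$\|x\|\,\|y\|=\|f\|$.
\end{defn}

By compactness, this agrees with the usual definition, which allows an arbitrarily
small loss in the norm. The next two lemmas are standard.
We include the short proofs because we need both fields.

\begin{lem}\label{L:permanence}
Property $\bA_1(1)$ is preserved by unitary equivalence, by passing to a subspace,
by taking adjoints, and by forming the direct sum
$\cS_1\oplus\cS_2=\{T_1\oplus T_2 : T_i\in\cS_i\}$.
\end{lem}

\begin{proof}
Unitary equivalence is clear, and the claim for subspaces follows from the
Hahn-Banach theorem.
If $f$ is a functional on $\{T^*:T\in\cS\}$, factor $T\mapsto\ol{f(T^*)}$ as
$[xy^*]$; then $f=[yx^*]$.
A functional on $\cS_1\oplus\cS_2$ has the form $f_1(T_1)+f_2(T_2)$, and its norm
is $\|f_1\|+\|f_2\|$. Write $f_i=[x_iy_i^*]$ with $\|x_i\|^2=\|y_i\|^2=\|f_i\|$,
and take $x=x_1\oplus x_2$ and $y=y_1\oplus y_2$.
\end{proof}

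\begin{lem}\label{L:distance}
Let $\cS$ have property $\bA_1(1)$, let $Y\in\cS$, and let $\cV$ be a subspace of
$\cS$. Then
\[
 \min_{V\in\cV}\|Y-V\| = \max_{\|b\|=1}\ \min_{V\in\cV}\|(Y-V)b\| .
\]
\end{lem}

\begin{proof}
The inequality $\ge$ is trivial, and we may suppose that $Y\notin\cV$.
There is a functional $f$ of norm one on $\cS$ which vanishes on $\cV$ and satisfies
$f(Y)=\dist(Y,\cV)$. Write $f=[by^*]$ with unit vectors $b$ and $y$. For $V\in\cV$,
\[ \|(Y-V)b\| \ge |\ip{(Y-V)b,y}| = \dist(Y,\cV). \qedhere \]
\end{proof}

\begin{defn}
A unit vector $e\in\bF^n$ \emph{detects} a subspace $\cS$ of $\cM_n$ if there is no
non-zero $T\in\cS$ for which $E(T)$ is orthogonal to $e$.
\end{defn}

This definition allows the largest singular value to have high multiplicity.
However, one rank one perturbation removes the multiplicity for all elements of
$\cS$ at once.

\begin{lem}\label{L:simple}
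Suppose that $e$ detects $\cS$. For $\ep>0$, set $D_\ep=I+\ep ee^*$.
If $T\in\cS$ is non-zero, then $\|TD_\ep\|>\|T\|$, and $E(TD_\ep)$ is a
one-dimensional subspace which is not orthogonal to $e$.
\end{lem}

\begin{proof}
Choose a unit vector $x\in E(T)$ with $\ip{x,e}\ne0$.
Then $\|D_\ep^{-1}x\|<1$, while $TD_\ep$ maps $D_\ep^{-1}x$ to a vector of norm
$\|T\|$. Hence $\|TD_\ep\|>\|T\|$.
If $v\perp e$, then $\|TD_\ep v\|=\|Tv\|\le\|T\|\,\|v\|$.
So $E(TD_\ep)$ meets the hyperplane $e^\perp$ only in $0$.
\end{proof}

Greenbaum and Gurvits \cite{GG94} observed that there is no gap when the optimal
matrix has a simple largest singular value; a related condition for convexity of
joint numerical ranges is given in \cite{GJK04}.
Perturbing a semidefinite program in order to obtain a solution of rank one is also
a familiar device (see \cite{BY20}, for example).
Lemma~\ref{L:simple} allows us to combine these two ideas.

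\begin{thm}\label{T:detect}
A subspace $\cS$ of $\cM_n$ with a detecting vector has property $\bA_1(1)$.
\end{thm}

\begin{proof}
Let $f$ be a non-zero functional on $\cS$, and let $\ep>0$.
Define $f_\ep$ on $\cS D_\ep$ by $f_\ep(TD_\ep)=f(T)$.
Then $\|f_\ep\|\le\|f\|$ by Lemma~\ref{L:simple}.
Extend $f_\ep$ to $\cM_n$ without increasing its norm.
The dual of the operator norm is the trace norm, so the singular value decomposition
gives
\[
 f_\ep = \sum_{j=1}^m t_j [u_jv_j^*], \qquad t_j>0, \qquad
 \sum_{j=1}^m t_j = \|f_\ep\| ,
\]
where $\{u_j\}$ and $\{v_j\}$ are orthonormal sets.
Choose $X\in\cS D_\ep$ with $\|X\|=1$ and $f_\ep(X)=\|f_\ep\|$.
Then $\ip{Xu_j,v_j}=1$ for each $j$, and so each $u_j$ lies in $E(X)$.
Lemma~\ref{L:simple} forces $m=1$.

Thus there are unit vectors $u_\ep,v_\ep$ and a number $0<t_\ep\le\|f\|$ such that
$f(T)=t_\ep\ip{TD_\ep u_\ep,v_\ep}$ for all $T\in\cS$.
Let $\ep\to0$ along a sequence for which $u_\ep$, $v_\ep$ and $t_\ep$ converge.
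We obtain $f=t[uv^*]$ with unit vectors $u,v$ and $0\le t\le\|f\|$.
Necessarily $t=\|f\|$.
\end{proof}

A detecting vector has a second consequence when $\cS$ is large enough.
We use the Borsuk-Ulam theorem in the following form \cite{Mat03}:
a continuous odd map from the unit sphere of a finite-dimensional real normed space
into a real vector space of smaller dimension has a zero.

\begin{thm}\label{T:cover}
Suppose that $\cS\subset\cM_n$ has a detecting vector and that $\dim\cS\ge n$.
Then for every unit vector $y\in\bF^n$, there is a $T\in\cS$ with
$\|T^*y\|=\|T\|=1$.
\end{thm}

\begin{proof}
Let $e$ detect $\cS$, and fix $\ep>0$.
For $T$ in the unit sphere of $\cS$, Lemma~\ref{L:simple} shows that there is exactly
one unit vector $u(T)$ in $E(TD_\ep)$ with $\ip{u(T),e}\ge0$.
If $T_j\to T$, then each cluster point of the sequence $u(T_j)$ has these defining
properties. Hence $u$ is continuous. Also $u(-T)=u(T)$. Therefore
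\[ v(T) = \|TD_\ep\|^{-1}\, TD_\ep u(T) \]
is continuous and odd, and $v(T)$ is a unit vector in $E(D_\ep T^*)$.

The odd map $T\mapsto v(T)-\re\ip{v(T),y}\,y$ takes values in the real vector space
$\{h\in\bF^n : \re\ip{h,y}=0\}$, whose dimension is less than the real dimension of
$\cS$. So it vanishes at some $T_\ep$ of norm one.
Then $v(T_\ep)=\pm y$, and hence $\|D_\ep T_\ep^*y\|=\|D_\ep T_\ep^*\|$.
Any cluster point $T$ of $T_\ep$ as $\ep\to0$ has the required property.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Self-Commutators with One Positive Eigenvalue}\label{S:main}

For $A\in\cM_n$, consider the quadratic form
\[ q_A(x) = \ip{K_Ax,x} = \|Ax\|^2-\|A^*x\|^2 .\]
Our starting point is that an intertwining contraction cannot increase this form at
a vector where it preserves the norm.

\begin{lem}\label{L:intertwine}
Let $A,B,X\in\cM_n$ satisfy $XA=BX$ and $\|X\|=1$, and let $x\in E(X)$. Then
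\[ q_B(Xx) \le q_A(x) .\]
If equality holds, then $Ax$ and $A^*x$ belong to $E(X)$.
\end{lem}

\begin{proof}
Set $y=Xx$, so that $X^*y=x$. Then $By=XAx$ and $A^*x=X^*B^*y$. Hence
\[
 q_A(x)-q_B(y) =
 \big(\|Ax\|^2-\|XAx\|^2\big) + \big(\|B^*y\|^2-\|X^*B^*y\|^2\big) .
\]
Both terms on the right are non-negative.
If they vanish, then $Ax\in E(X)$ and $B^*y\in E(X^*)$.
The latter implies that $A^*x=X^*B^*y$ lies in $E(X)$.
\end{proof}

This is most useful when $B$ is the transpose $A^\tp$, because transposition reverses
the sign of the form. Indeed, with a bar denoting entrywise conjugation,
\begin{equation}\label{E:transpose}
 q_{A^\tp}(\ol u) = \|\ol{A^*u}\|^2-\|\ol{Au}\|^2 = -q_A(u) .
\end{equation}
So we introduce the space of \emph{symmetrizers} of $A$,
\[ \cH_A = \{ S\in\cM_n : S^\tp=S \ \text{ and }\ SA=A^\tp S \} .\]
These matrices are classical; see Taussky and Zassenhaus \cite{TZ59}.
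For a Jordan block they are Hankel matrices.
The linear map $S\mapsto SA-A^\tp S$ sends symmetric matrices to skew-symmetric
ones, and therefore
\begin{equation}\label{E:dim}
 \dim\cH_A \ge \tfrac12 n(n+1)-\tfrac12 n(n-1) = n .
\end{equation}

\begin{lem}\label{L:symmetrizer}
Let $S\in\cH_A$ have norm one, let $y\in E(S)$, and set $u=\ol{Sy}$.
Then $u\in E(S)$, $\|u\|=\|y\|$, and
\[ q_A(y)+q_A(u) \ge 0 .\]
If equality holds, then $Ay$ and $A^*y$ belong to $E(S)$.
\end{lem}

\begin{proof}
Clearly $\|u\|=\|Sy\|=\|y\|$.
Since $\ol S=S^*$, we have $\ol{Su}=S^*Sy=y$. Thus $\|Su\|=\|u\|$.
The remaining claims follow from Lemma~\ref{L:intertwine} with $X=S$ and $B=A^\tp$,
since $q_{A^\tp}(Sy)=-q_A(u)$ by \eqref{E:transpose}.
\end{proof}

We call $A$ \emph{irreducible} if $\{0\}$ and $\bF^n$ are the only subspaces of
$\bF^n$ which are invariant for both $A$ and $A^*$.

\begin{lem}\label{L:everyvector}
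Suppose that $A$ is irreducible, and that $e$ is a unit vector such that $q_A\le0$
on $e^\perp$. Then for every unit vector $y$, there is an $S\in\cH_A$ of norm one
with $y\in E(S)$.
\end{lem}

\begin{proof}
We claim that $e$ detects $\cH_A$.
Otherwise, there is an $S\in\cH_A$ of norm one with $E(S)\subset e^\perp$.
For each $z\in E(S)$, both $z$ and $\ol{Sz}$ lie in $e^\perp$, and so equality holds
in Lemma~\ref{L:symmetrizer}.
Thus $E(S)$ is invariant for $A$ and $A^*$. It is non-zero and does not contain $e$,
which contradicts irreducibility.

By \eqref{E:dim}, Theorem~\ref{T:cover} applies to $\cH_A$ and the vector $\ol y$.
It provides $S\in\cH_A$ with $\|S^*\ol y\|=\|S\|=1$.
Since $S^*\ol y=\ol{Sy}$, this means that $y\in E(S)$.
\end{proof}

We can now pass from the symmetrizers to the algebra.

\begin{thm}\label{T:edetects}
Suppose that $A$ is irreducible, and that $e$ is a unit vector such that $q_A\le0$
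on $e^\perp$. Then $e$ detects $\bF[A]$.
\end{thm}

\begin{proof}
Suppose, to the contrary, that $T\in\bF[A]$ has norm one and that
$E(T)\subset e^\perp$. Then $q_A\le0$ on $E(T)$.

Let $x$ be any unit vector in $E(T)$, and set $y=Tx$.
By Lemma~\ref{L:everyvector}, there is an $S\in\cH_A$ of norm one with $y\in E(S)$.
Let $u$ be the unit vector $\ol{Sy}$.
Since $T$ is a polynomial in $A$, we have $ST=T^\tp S$. Hence
\[
 1 = \|Sy\|^2 = u^\tp STx = (Tu)^\tp Sx \le \|Tu\|\,\|Sx\| \le \|Tu\| \le 1 .
\]
So $u$ belongs to $E(T)$, and therefore $q_A(u)\le0$.
Now use Lemma~\ref{L:symmetrizer}, and Lemma~\ref{L:intertwine} with $X=T$ and $B=A$,
to get
\[
 0 \le q_A(y)+q_A(u) \le q_A(y) \le q_A(x) \le 0 .
\]
In particular, $q_A(Tx)=q_A(x)$.
By the case of equality in Lemma~\ref{L:intertwine}, $Ax$ and $A^*x$ belong to $E(T)$.
As $x$ was arbitrary, $E(T)$ is a non-zero proper subspace which is invariant for $A$
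and $A^*$. This is a contradiction.
\end{proof}

\begin{thm}\label{T:main}
Let $A\in\cM_n$, and suppose that $A^*A-AA^*$ has at most one positive eigenvalue or
at most one negative eigenvalue, counted with multiplicity.
Then $\bF[A]$ has property $\bA_1(1)$.
\end{thm}

\begin{proof}
Since $K_{A^*}=-K_A$, Lemma~\ref{L:permanence} allows us to assume that $n_+(A)\le1$.
After a unitary change of basis, $A=A_1\oplus\dots\oplus A_m$ with each $A_i$
irreducible. Then $K_A=K_{A_1}\oplus\dots\oplus K_{A_m}$, and so $n_+(A_i)\le1$.
Fix $i$, and let $e$ be a unit eigenvector for the largest eigenvalue of $K_{A_i}$.
Then $q_{A_i}\le0$ on $e^\perp$.
By Theorems~\ref{T:edetects} and~\ref{T:detect}, $\bF[A_i]$ has property $\bA_1(1)$.
Since $\bF[A]$ is a subspace of $\bF[A_1]\oplus\dots\oplus\bF[A_m]$,
the result follows from Lemma~\ref{L:permanence}.
\end{proof}

The conclusion of this theorem survives direct sums and polynomial substitutions,
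although the hypothesis need not. This enlarges its range considerably.

\begin{cor}\label{C:tight}
Suppose that $A$ is unitarily equivalent to $p_1(A_1)\oplus\dots\oplus p_m(A_m)$,
where the $p_i$ are polynomials over $\bF$ and each $A_i$ satisfies \eqref{E:inertia}.
Then:
\begin{enumerate}
\item For every $Y\in\bF[A]$ and every subspace $\cV$ of $\bF[A]$,
\[
 \min_{V\in\cV}\|Y-V\| = \max_{\|b\|=1}\ \min_{V\in\cV}\|(Y-V)b\| .
\]
\item $\psi_k(A)=\varphi_k(A)$ for every $k\ge1$.
\item For every $k\ge1$, the generalized field of values
\[
 \big\{ \big(\ip{Ax,x},\dots,\ip{A^kx,x}\big) : x\in\bF^n,\ \|x\|=1 \big\}
\]
is convex.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem~\ref{T:main} and Lemma~\ref{L:permanence}, $\bF[A]$ has property
$\bA_1(1)$. So (1) follows from Lemma~\ref{L:distance}, and (2) is the case $Y=I$ and
$\cV=\spn\{A,\dots,A^k\}$.
For (3), let $f$ be a convex combination of functionals $[x_jx_j^*]$ with $\|x_j\|=1$.
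Then $\|f\|=f(I)=1$. Write $f=[xy^*]$ on $\bF[A]$ with unit vectors $x$ and $y$.
Since $\ip{x,y}=f(I)=1$, we have $y=x$.
\end{proof}

The choice $Y=A^k$ and $\cV=\spn\{I,\dots,A^{k-1}\}$ in (1) shows that the ideal
Arnoldi problem of \cite{GT94} also has the same value as its worst-case counterpart.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Classes of Tight Matrices}\label{S:examples}

If \eqref{E:inertia} fails, then $K_A$ has rank at least four.
So the following is immediate.

\begin{cor}\label{C:rank3}
If $A^*A-AA^*$ has rank at most three, then $A$ is tight.
In particular, every matrix of size at most $3\times3$ is tight.
\end{cor}

The case of rank zero is the theorem of \cite{GG94,Jou94} on normal matrices.
We turn to some nonnormal matrices of arbitrary size.
Let $e_1,\dots,e_n$ be the standard basis of $\bF^n$.

\subsection*{Tridiagonal Toeplitz matrices}
These are a basic test case for the convergence theory of GMRES;
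see \cite{LS04,CS26}.
Let $J$ be the nilpotent shift given by $Je_j=e_{j+1}$ for $j<n$ and $Je_n=0$.
A tridiagonal Toeplitz matrix has the form $A=\alpha I+\beta J+\gamma J^*$, and
\[
 K_A = \big(|\beta|^2-|\gamma|^2\big)(J^*J-JJ^*)
     = \big(|\beta|^2-|\gamma|^2\big)(e_1e_1^*-e_ne_n^*) .
\]
Thus \eqref{E:inertia} holds.

\begin{thm}\label{T:toeplitz}
Every tridiagonal Toeplitz matrix is tight. More generally, if $N_1,\dots,N_l$ are
commuting self-adjoint matrices and $T_1,\dots,T_l$ are tridiagonal Toeplitz matrices
of a common size, then $\sum_i N_i\otimes T_i$ is tight.
\end{thm}

\begin{proof}
Diagonalize the $N_i$ by a common unitary. The sum becomes a direct sum of linear
combinations of the $T_i$, and these are tridiagonal Toeplitz matrices.
Now apply Corollary~\ref{C:tight}.
\end{proof}

\begin{eg}
Consider the operator $-\nu\Delta+\partial/\partial y$ on a rectangle, with Dirichlet
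boundary conditions and a uniform grid.
Central or upwind differences give a matrix $N\otimes I+I\otimes T$, where $N$ is real
symmetric and $T$ is tridiagonal Toeplitz.
The stabilized finite element discretization studied by Liesen and Strako\v s
\cite{LS05} is also of the form in Theorem~\ref{T:toeplitz}.
So for these model problems the ideal GMRES bound is attained at each step by a real
right-hand side, whatever the mesh size and the value of $\nu$.
\end{eg}

\subsection*{Arnoldi matrices}
A bounded operator $N$ on a Hilbert space is \emph{hyponormal} if $N^*N\ge NN^*$.
Normal operators and their restrictions to invariant subspaces are examples.

\begin{thm}\label{T:arnoldi}
Let $N$ be hyponormal, and let $L$ be a non-zero finite-dimensional subspace with
$\dim(L+NL)\le\dim L+1$. Then the compression $B=P_LN|_L$ is tight.
\end{thm}

\begin{proof}
The subspace $L_0=\{u\in L : Nu\in L\}$ has codimension at most one in $L$.
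For $u\in L_0$,
\[ \|Bu\| = \|Nu\| \ge \|N^*u\| \ge \|P_LN^*u\| = \|B^*u\| .\]
So $q_B\ge0$ on $L_0$. Hence $n_-(B)\le1$, and Corollary~\ref{C:tight} applies.
\end{proof}

The hypothesis holds for every Krylov subspace $L=\spn\{b,Nb,\dots,N^{m-1}b\}$.
Therefore each Hessenberg matrix produced by the Arnoldi process from a normal matrix
is tight, although it is usually not normal.
The same is true for the finite sections of the Hessenberg matrix of the orthonormal
polynomials of any compactly supported measure in the plane.

\subsection*{Bidiagonal matrices}
Let $A=\lambda I+W$, where $We_j=w_je_{j+1}$ for $j<n$ and $We_n=0$. Then
\[
 K_A = \diag\big(|w_1|^2,\ |w_2|^2-|w_1|^2,\ \dots,\
 |w_{n-1}|^2-|w_{n-2}|^2,\ -|w_{n-1}|^2\big) .
\]
So $A$, and every polynomial in $A$, is tight whenever the sequence $|w_j|$ is monotone.
For constant weights, $A$ is a Jordan block and these polynomials are the triangular
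Toeplitz matrices. In that special case, the factorization can also be obtained from
Sarason's work \cite{Sar67}.

If the $|w_j|$ are positive and strictly decreasing, then $n_+(A)=1$ and $n_-(A)=n-1$.
This inertia is unchanged by small perturbations.
Consequently, for every $n$, condition \eqref{E:inertia} holds on a non-empty open
subset of $\cM_n$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Matrices with Gaps}\label{S:gaps}

We now show that \eqref{E:inertia} cannot be weakened.
The matrices constructed in this section are real, and each argument is valid for
both choices of $\bF$. So the gaps persist when complex right-hand sides and
polynomials are allowed.

The function $b\mapsto\min_{p\in\pi_k}\|p(A)b\|$ is upper semicontinuous, and so the
maximum which defines $\psi_k(A)$ is attained.
We need the following known test (see \cite[Lemma~2.4]{TLF07}).

\begin{lem}\label{L:test}
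Suppose that $\psi_k(A)=\varphi_k(A)=\|T\|$, where $T=p(A)$ for some $p\in\pi_k$.
Then there is a unit vector $b\in E(T)$ such that $\ip{A^jb,Tb}=0$ for $1\le j\le k$.
\end{lem}

\begin{proof}
If the unit vector $b$ attains $\psi_k(A)$, then
\[ \|T\| = \min_{h\in\pi_k}\|h(A)b\| \le \|Tb\| \le \|T\| .\]
So $b\in E(T)$, and $Tb$ is the shortest vector in $b+\spn\{Ab,\dots,A^kb\}$.
\end{proof}

Our basic examples are polynomials in the nilpotent matrix
\[
 U = \begin{bmatrix}
 0&1&0&0\\ 0&0&1/2&3/4\\ 0&0&0&1/2\\ 0&0&0&0
 \end{bmatrix} .
\]
The eigenvalues of $U^*U$ are $1,1,\frac1{16},0$, and $E(U)$ is spanned by the
orthogonal vectors $b_1=e_2$ and $b_2=e_3+2e_4$.
For $b=\alpha b_1+\beta b_2$, we have
\[
 Ub=\alpha e_1+2\beta e_2+\beta e_3, \qquad
 U^2b=2\beta e_1+\tfrac12\beta e_2, \qquad
 U^3b=\tfrac12\beta e_1 .
\]
The functional $f_b(X)=\ip{Xb,Ub}$ on $\bF[U]$ has norm $\|b\|^2=|\alpha|^2+5|\beta|^2$,
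and it is determined by the values
\begin{equation}\label{E:values}
\begin{aligned}
 f_b(I) &= 2\alpha\ol\beta+|\beta|^2, &\qquad f_b(U) &= |\alpha|^2+5|\beta|^2,\\
 f_b(U^2) &= 2\ol\alpha\beta+|\beta|^2, &\qquad f_b(U^3) &= \tfrac12\ol\alpha\beta .
\end{aligned}
\end{equation}

\begin{eg}\label{E:step2}
We claim that
\[
 G_2 = I+U-8U^2+128U^3 =
 \begin{bmatrix}
 1&1&-4&26\\ 0&1&1/2&-5/4\\ 0&0&1&1/2\\ 0&0&0&1
 \end{bmatrix}
\]
has a gap at step $2$. Note that $G_2^2=I+2U-15U^2+240U^3$.

The functional $g=2f_{b_1}+f_{b_2}$ has norm at most $7$, and its values at
$I,U,U^2,U^3$ are $1,7,1,0$. Hence $g(G_2)=g(G_2^2)=0$, and so $g(p(G_2))=1$ for all
$p\in\pi_2$. This gives $\varphi_2(G_2)\ge\frac17$.
On the other hand, the polynomial
\[ p_*(z) = \tfrac17\,(7-15z+8z^2) \]
satisfies $p_*(G_2)=\frac17U$. Thus $\varphi_2(G_2)=\frac17$, and $p_*$ is optimal.

If there were no gap, Lemma~\ref{L:test} would give a non-zero vector
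$b=\alpha b_1+\beta b_2$ with $f_b(G_2)=f_b(G_2^2)=0$. By \eqref{E:values},
\[
 0 = f_b(G_2^2-2G_2) = f_b(-I+U^2-16U^3) = -2\alpha\ol\beta-6\ol\alpha\beta .
\]
Comparing moduli shows that $\alpha\beta=0$.
But then $0=f_b(G_2)=|\alpha|^2-2|\beta|^2$, and so $b=0$. This proves the claim.

Moreover, $G_2\oplus I_m$ has a gap at step $2$ for every $m\ge0$.
Indeed, $p_*(1)=0$, so that $p_*(G_2\oplus I_m)=\frac17U\oplus0$.
Hence $p_*$ is still optimal, the top singular subspace is $E(U)\oplus0$,
and the same argument applies.
\end{eg}

Gaps at step $3$ for $4\times4$ matrices are known \cite{FJKM96,Toh97}.
The matrix $U$ provides a short verification which covers both fields.

\begin{eg}\label{E:step3}
Let $G_3=I-2U+6U^2$. Then
\[
 G_3^2=I-4U+16U^2-24U^3 \qand G_3^3=I-6U+30U^2-80U^3 .
\]
Since $(G_3-I)^3=-8U^3\ne0$, the matrices $I,G_3,G_3^2,G_3^3$ form a basis of $\bF[U]$.

The functional $g=3f_{b_1}+f_{b_2}+f_{b_1+b_2}$ has norm at most $14$, and its values
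at $I,U,U^2,U^3$ are $4,14,4,\frac12$. It vanishes at $G_3$, $G_3^2$ and $G_3^3$.
Hence $\varphi_3(G_3)\ge\frac27$.
Write $U=h(G_3)$ with $\deg h\le3$. Applying $g$ gives $14=4h(0)$.
So $\frac27h$ belongs to $\pi_3$ and is optimal.

If there were no gap at step $3$, Lemma~\ref{L:test} would give a non-zero $b\in E(U)$
such that $f_b$ vanishes at $G_3$, $G_3^2$ and $G_3^3$.
Then $f_b$ is a multiple of $g$. Scale $b$ so that $f_b(U)=\|b\|^2=14$; then $f_b=g$.
By \eqref{E:values}, $\ol\alpha\beta=1$, $|\beta|^2=2$ and $|\alpha|^2=4$,
which is impossible. Thus $G_3$ has a gap at step $3$.
\end{eg}

Next we show that gaps can be perturbed and postponed.
The first assertion also follows from the continuity results in \cite{FJKM96}.

\begin{lem}\label{L:stable}
Suppose that $A\in\cM_n$ has a gap at step $k$. Then:
\begin{enumerate}
\item Every matrix sufficiently close to $A$ has a gap at step $k$.
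\item For all sufficiently large $\mu>0$, the matrix $A\oplus[\mu]$ has a gap at
step $k+1$.
\end{enumerate}
\end{lem}

\begin{proof}
A unit vector in the kernel of $A$ would give $\psi_k(A)=1=\varphi_k(A)$.
So $A$ is invertible. Since $\varphi_k(A)>0$, the minimal polynomial of $A$ has degree
greater than $k$. It follows that $A,A^2,\dots,A^{k+1}$ are linearly independent.

(1) Suppose that $B_j\to A$ and that no $B_j$ has a gap at step $k$.
Let $p_j\in\pi_k$ attain $\varphi_k(B_j)$, and let the unit vector $x_j$ attain
$\psi_k(B_j)$. Since $\|p_j(B_j)\|\le1$, the linear independence shows that the
coefficients of the $p_j$ are bounded.
Pass to a subsequence such that $p_j\to p\in\pi_k$ and $x_j\to x$.
For each $h\in\pi_k$, we have $\|p_j(B_j)\|\le\|h(B_j)x_j\|$.
In the limit, $\varphi_k(A)\le\|p(A)\|\le\|h(A)x\|$.
Hence $\varphi_k(A)\le\psi_k(A)$, a contradiction.

(2) The polynomials $(1-z/\mu)p(z)$ with $p\in\pi_k$ show that
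\[ \psi_{k+1}(A\oplus[\mu]) \le \|I-\mu^{-1}A\|\,\psi_k(A) ,\]
and the right side tends to $\psi_k(A)$ as $\mu\to\infty$.
Let $p_\mu\in\pi_{k+1}$ attain $\varphi_{k+1}(A\oplus[\mu])$.
Then $\|p_\mu(A)\|\le1$, so the coefficients of $p_\mu$ are bounded independently
of $\mu$. As $|p_\mu(\mu)|\le1$, the coefficient of $z^{k+1}$ is $O(1/\mu)$.
Deleting this term leaves a polynomial in $\pi_k$. Therefore
\[
 \varphi_{k+1}(A\oplus[\mu]) \ge \|p_\mu(A)\| \ge \varphi_k(A)-O(1/\mu) .
\]
The two estimates give a gap for large $\mu$.
\end{proof}

\begin{thm}\label{T:nk}
Let $n,k\ge1$. There is a matrix in $\cM_n$ with a gap at step $k$ if and only if
$n\ge4$ and $2\le k\le n-1$. In this case, the matrix may be chosen to be real.
\end{thm}

\begin{proof}
There is no gap when $n\le3$ by Corollary~\ref{C:rank3}, or when $k=1$ by
\cite{GG94,Jou94}. When $k\ge n$, both $\psi_k(A)$ and $\varphi_k(A)$ equal $0$ if $A$
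is invertible, and both equal $1$ if it is not.

Suppose that $n\ge4$. If $2\le k\le n-2$, start with $G_2\oplus I_{n-k-2}$ and apply
Lemma~\ref{L:stable}(2) a total of $k-2$ times.
If $k=n-1$, start with $G_3$ and apply it $n-4$ times.
\end{proof}

Finally, we obtain the classification by inertia.

\begin{thm}\label{T:inertia}
Let $r$ and $s$ be non-negative integers with $r+s\le n$.
The following are equivalent:
\begin{enumerate}
\item $\min\{r,s\}\le1$.
\item $\bF[A]$ has property $\bA_1(1)$ for every $A\in\cM_n$ with $n_+(A)=r$ and
$n_-(A)=s$.
\item Every $A\in\cM_n$ with $n_+(A)=r$ and $n_-(A)=s$ is tight.
\item No $A\in\cM_n$ with $n_+(A)=r$ and $n_-(A)=s$ has a gap at step $2$.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem~\ref{T:main} shows that (1) implies (2), Lemma~\ref{L:distance} shows that (2)
implies (3), and (3) clearly implies (4).

We claim that, for all $r,s\ge2$, there are real matrices $B$ of size $r+s$,
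arbitrarily close to $G_2\oplus I_{r+s-4}$, such that $B-I$ is nilpotent, $n_+(B)=r$
and $n_-(B)=s$. For $r=s=2$, take $B=G_2$. Indeed, this $4\times4$ matrix has a gap,
so Corollary~\ref{C:tight} forces $n_+(G_2)=n_-(G_2)=2$.

Suppose that $B=I+N$ has these properties for the pair $(r,s)$.
Choose a real unit vector $v$ with $Nv=0$, and for $\ep>0$ set
\[
 B' = I + \begin{bmatrix} N&0\\ \ep v^*&0 \end{bmatrix} .
\]
Then $B'-I$ is nilpotent, $\|B'-(B\oplus[1])\|=\ep$, and multiplication of the blocks
gives
\[
 K_{B'} = \big(K_B+\ep^2vv^*\big)\oplus[-\ep^2] .
\]
Since $K_B$ is invertible, we have $n_+(B')=r$ and $n_-(B')=s+1$ for small $\ep$.
Applying the same construction to $B^*$ and then taking the adjoint produces the pair
$(r+1,s)$. The claim follows by induction.

Now suppose that (1) fails, and let $A=B\oplus I_{n-r-s}$ with $B$ as in the claim.
Then $n_+(A)=r$ and $n_-(A)=s$, and $A$ may be taken arbitrarily close to
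$G_2\oplus I_{n-4}$. By Example~\ref{E:step2} and Lemma~\ref{L:stable}(1), it can be
chosen to have a gap at step $2$. So (4) fails.
\end{proof}

\begin{rem}\label{R:scope}
Condition \eqref{E:inertia} is not necessary for an individual matrix to be tight.
The direct sum of two $2\times2$ Jordan blocks with eigenvalue $1$ has $n_+=n_-=2$,
and it is tight by Corollary~\ref{C:tight}.
The matrix $G_2$ has the same size, the same spectrum and the same inertia,
and it has a gap. So once \eqref{E:inertia} fails, these data no longer suffice
to decide tightness.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
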